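# The domains of balanced Groves mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** I classify the real-analytic preference domains on which a mechanism can be efficient, strategy-proof and exactly budget-balanced. With one good and $n\ge4$ agents, or $d$ goods and $n\ge d^2+d+3$ agents, valuations must be affine in an index of the type, with a surplus that is polynomial of degree less than $n$ in the mean index. The threshold of four agents is sharp. I apply the result to location problems and exchange economies.

## 1 Introduction

Groves mechanisms make efficient decisions while giving agents a dominant strategy to tell the truth (Vickrey, 1961; Clarke, 1971; Groves, 1973). Their best-known defect is that the transfers do not sum to zero. When preferences are unrestricted, this cannot be repaired (Green & Laffont, 1979).

On some restricted domains it can. Groves and Loeb (1975) balanced the budget for quadratic valuations, and Tian (1996) and Liu and Tian (1999) found further domains. Laffont and Maskin (1980) reduced the general question to a differential condition on valuations. But their condition is a nonlinear functional-differential equation whose order grows with the number of agents. It can test a proposed domain, but it does not say which domains pass.

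This paper solves the equation for real-analytic valuations. Suppose that $n$ agents draw valuations $v(x,\theta)$ for an outcome $x\in\mathbb R^d$ from a common family. I prove that if $d=1$ and $n\ge4$, or if $n\ge d^2+d+3$, then the budget can be balanced if and only if
$$v(x,\theta)=\gamma(\theta)\cdot y(x)-c(x)+b(\theta),$$
where $\gamma$ and $y$ take values in $\mathbb R^d$ and $z\mapsto\max_x\,[z\cdot y(x)-c(x)]$ is a polynomial of degree at most $n-1$. The substance of the theorem is that the affine form is *necessary*. With three agents it is not.

The argument begins with the envelope formula, which makes budget balance equivalent to the vanishing of a mixed $n$th derivative of the surplus. If a domain is not affine, then two groups of agents can independently change the curvature of the total valuation without moving the efficient outcome. Because the groups are independent, the balance identity can be carried algebraically to a degenerate case in which the curvature vanishes in some direction, although no actual profile reaches that case. The derivatives of the surplus have poles there, and I show that the poles cannot cancel.

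The theorem has sharp consequences in §4. With $n\ge4$ agents, the only analytic loss function that permits balance in a one-dimensional location problem is the quadratic. When a divisible good is shared among agents with utilities $\theta g(a)$ satisfying Inada conditions, balance requires constant relative risk aversion equal to one of the integers $2,\dots,n-1$.

Analyticity and a common domain are assumed throughout. I do not classify the three-agent domains, and I do not claim that the threshold for $d\ge2$ is optimal.

### 1.1 Related literature

Green and Laffont (1977) and Holmström (1979) showed that efficient strategy-proof mechanisms must be of Groves form. The balance criterion of §2.2 is due to Laffont and Maskin (1980); see also Walker (1980). Walker (1980) and Hurwicz and Walker (1990) proved generic impossibility theorems, which leave the exceptional domains unidentified. Suijs (1996) and Mitra and Sen (2010) study balance with finitely many outcomes.

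The closest work is that of Tian (1996) and Liu and Tian (1999). The latter give a differential test for balance, and construct balanced domains by solving polynomial equations. For $d=1$, the sufficiency half of my theorem is essentially theirs. To my knowledge, the necessity half is new for every $d$.

With three agents, the balance criterion takes the form of the classical star–triangle relation of integrable lattice models (Bobenko & Suris, 2010; Bazhanov, Kels & Sergeev, 2016). My three-agent example is of the kind found there. Appendix F adapts the classical argument that produces curvature surfaces of hypersurfaces (see Cecil & Ryan, 2015).

## 2 Setting and background

This section describes the model and collects the known facts about balance.

**Notation.** 'Analytic' means real-analytic. The symbols $\nabla,\nabla^2,\nabla^3$ denote derivatives in the outcome, and $\partial_\xi$ is the derivative in the type in direction $\xi$.

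### 2.1 Setting

Outcomes and types lie in connected open sets $X\subseteq\mathbb R^d$ and $\Theta\subseteq\mathbb R^\ell$. There are $n\ge2$ agents. An agent of type $\theta$ who receives transfer $T$ has payoff $v(x,\theta)+T$. Any production cost is split equally and included in $v$. I call $v$ the *domain*.

A profile $\boldsymbol\theta\in\Theta^n$ has *total valuation* $V_{\boldsymbol\theta}:=\sum_i v(\cdot,\theta_i)$ and *surplus* $W(\boldsymbol\theta):=\max_X V_{\boldsymbol\theta}$.

**Basic assumptions.**

1. $v$ is analytic, and the matrix $\partial_\theta\nabla v$ has rank $d$ everywhere.
2. Each $V_{\boldsymbol\theta}$ has a unique maximiser $x^*(\boldsymbol\theta)$, at which its Hessian is negative definite, and $x^*$ is continuous.

When $d=\ell=1$, the rank condition is the Spence–Mirrlees condition. The second assumption holds if $X$ is convex, $\nabla^2v$ is negative definite and maximisers exist.

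By the implicit function theorem, $x^*$ and $W$ are analytic. Call $x^*(\theta,\dots,\theta)$ the *peak* of type $\theta$. The rank condition implies that the peaks form an open set.

**Definition 1.** The domain is *balanced* iff there are transfers $T_i:\Theta^n\to\mathbb R$ with $\sum_iT_i=0$ such that truth-telling is a dominant strategy in the mechanism $(x^*,T)$.

No regularity or symmetry is required of the transfers.

**Example 1.** Let $X=\Theta=(0,\infty)$ and $v(x,\theta)=\theta x-\frac{j}{j+1}x^{1+1/j}$, where $j>0$. The basic assumptions hold for every $n$. Groves and Loeb's quadratic case is $j=1$. ◇

### 2.2 The balance criterion

The following is classical. Appendix B has a proof.

**Balance lemma.** Under the basic assumptions, the domain is balanced iff
$$\partial_{\xi_1}\cdots\partial_{\xi_n}W=0\quad\text{on }\Theta^n\text{ for all }\xi_1,\dots,\xi_n\in\mathbb R^\ell,\tag{1}$$
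where $\partial_{\xi_i}$ acts on agent $i$'s type.

The criterion is easy to apply to domains of the following form.

**Definition 2.** The domain is *affine* iff $v(x,\theta)=\gamma(\theta)\cdot y(x)-c(x)+b(\theta)$ for analytic maps $\gamma:\Theta\to\mathbb R^d$ and $y:X\to\mathbb R^d$ and analytic functions $c,b$. Its *potential* is
$$H(z):=\max_{x\in X}\,[z\cdot y(x)-c(x)],$$
defined on the set of means $z=\frac1n\sum_i\gamma(\theta_i)$.

The rank condition makes $\gamma$ a submersion, so the set of means is open and connected. Since
$$W(\boldsymbol\theta)=nH\Big(\tfrac1n\sum_i\gamma(\theta_i)\Big)+\sum_ib(\theta_i),$$
the potential is analytic, and (1) says precisely that $D^nH=0$. Hence:

**Polynomial criterion.** An affine domain is balanced iff its potential is a polynomial of degree at most $n-1$.

**Example 1 (continued).** The potential is $z^{j+1}/(j+1)$. The domain is balanced iff $j\in\{1,\dots,n-2\}$. ◇

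## 3 Main theorem

This section shows that, with enough agents, there are no other balanced domains.

### 3.1 The classification

Let $n_1:=4$, and $n_d:=d^2+d+3$ for $d\ge2$.

**Classification theorem.** Under the basic assumptions, if $n\ge n_d$, then the domain is balanced if and only if it is affine and its potential is a polynomial of degree at most $n-1$.

These domains can be listed explicitly. In an affine domain, let $x(z)$ be the efficient outcome at mean $z$. Then $DH(z)=y(x(z))$, so
$$v(x(z),\theta)=H(z)+(\gamma(\theta)-z)\cdot DH(z)+b(\theta).$$
Up to a function of her type, an agent's loss is thus the Bregman divergence, generated by $H$, between $\gamma(\theta)$ and $z$. Conversely, take a polynomial $H$ of degree less than $n$ whose Hessian is positive definite on a convex open set. This formula, with $\gamma(\theta)=\theta$, defines a balanced domain on that set.

**Corollary 1.** Suppose that the basic assumptions hold for every $n$. A domain that is balanced for some $n\ge n_d$ is balanced for every larger $n$. It is balanced for every $n\ge3$ iff it is affine with a quadratic potential.

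*Proof.* For each $n$, the potential is analytic on a connected set containing the open set $\gamma(\Theta)$. So whether it is a polynomial of a given degree does not depend on $n$. Apply the theorem and the polynomial criterion. ∎

To prove the theorem, let $\mathcal D$ be the vector space of functions on $X$ spanned by the differences $v(\cdot,\theta)-v(\cdot,\theta')$ and the derivatives $\partial_\xi v(\cdot,\theta)$. The main step, proved in appendices C–H, is the following.

**Rigidity lemma.** Under the basic assumptions, suppose that $\ell=d$, that $n\ge n_d$ and that the domain is balanced. If $x$ is a peak and $w\in\mathcal D$ satisfies $\nabla w(x)=0$, then $\nabla^2w(x)=0$.

*Proof of the classification theorem.* By the polynomial criterion, it suffices to show that a balanced domain is affine. Fix a type $\theta^\circ$.

Suppose first that $\ell=d$, and let $y_1,\dots,y_d\in\mathcal D$ be the partial derivatives of $v$ in the type at $\theta^\circ$. Their gradients are everywhere independent, so any $w\in\mathcal D$ has $\nabla w=\sum_j\lambda_j\nabla y_j$ for analytic functions $\lambda_j$ on $X$. At a peak $x$, the rigidity lemma applied to $w-\sum_j\lambda_j(x)y_j$ gives
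$$\sum_j\nabla\lambda_j(x)\otimes\nabla y_j(x)=0.$$
Thus each $\nabla\lambda_j$ vanishes on an open set, and each $\lambda_j$ is constant. Taking $w=v(\cdot,\theta)-v(\cdot,\theta^\circ)$ shows that the domain is affine.

If $\ell>d$, write types as $\theta^\circ+(a,a')$ with $a\in\mathbb R^d$, ordering the coordinates so that $\partial_a\nabla v$ is invertible at $\theta^\circ$ and its peak. For each $\nu\in\mathbb R^{\ell-d}$, restrict attention to types $\theta^\circ+(a,|a|^2\nu)$ with $a$ small, and to outcomes near that peak. The first case applies, with the same functions $y_j$ for every $\nu$. So for these types,
$$\nabla v(\cdot,\theta)-\nabla v(\cdot,\theta^\circ)\in\operatorname{span}_{\mathbb R}\{\nabla y_1,\dots,\nabla y_d\},$$
first near the peak and then on $X$ by analyticity. This condition is the vanishing of determinants that are analytic in $\theta$. It therefore holds for all $|\nu|<1$ and all $a$ in a fixed ball. These types cover an open set, so it holds throughout $\Theta$. ∎

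### 3.2 Three agents

The threshold $n_1=4$ cannot be lowered.

**Example 2.** Let $X=\Theta=\mathbb R$ and
$$v(x,\theta)=-\int_0^{x-\theta}2\arctan\big(\sqrt3\tanh u\big)\,du.$$
The loss is approximately quadratic near the peak and approximately linear far from it. This domain satisfies the basic assumptions and is not affine, yet it is balanced for three agents (appendix I). ◇

## 4 Applications

I now apply the theorem to two standard models. The remaining proofs are in appendix I.

### 4.1 Choosing a location

Let $X=\Theta=\mathbb R$ and $v(x,\theta)=-L(x-\theta)$, where $L$ is analytic with $L''>0$ and $L'(0)=0$.

**Proposition 1.** For $n\ge4$, this domain is balanced iff $L$ is quadratic.

### 4.2 Dividing private goods

A total endowment $n\bar a\in\mathbb R^d_{++}$ is to be divided. An agent who receives bundle $a\in\mathbb R^d_{++}$ and transfer $T$ has payoff $u(a,\theta)+T$. Assume that $u$ is analytic, that $u_{aa}$ is negative definite, that $u_{a\theta}$ has rank $d$, and that $u_a(\cdot,\theta)$ has range $\mathbb R^d_{++}$. Assume also that every profile has a market-clearing price.

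Treat prices $\pi\in\mathbb R^d_{++}$ as outcomes, and define the *dual domain*
$$v(\pi,\theta):=-\max_a\,[u(a,\theta)-\pi\cdot(a-\bar a)].$$

**Proposition 2.** For $n\ge n_d$, the economy has an efficient, strategy-proof and budget-balanced mechanism iff its dual domain is affine with a polynomial potential of degree at most $n-1$.

*Proof.* The gradient $\nabla v$ is excess demand, so the dual domain satisfies the basic assumptions, with $x^*$ the market-clearing price. The economy's maximal total utility is $-W$. The proof of the balance lemma applies equally when outcomes are allocations, so the desired mechanism exists iff (1) holds. Now apply the classification theorem. ∎

**Corollary 2.** Let $d=1$, $\Theta=(0,\infty)$, $u(a,\theta)=\theta g(a)$ and $n\ge4$. Such a mechanism exists iff $g'(a)=Ca^{-\rho}$ for some $C>0$ and $\rho\in\{2,\dots,n-1\}$.

## Appendix to the theory (§2 and §3)

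### A Mathematical background

I use four standard facts.

- A nonzero analytic function on a connected manifold is nonzero on a dense open set.
- Finitely many analytic functions on an interval are linearly dependent iff their Wronskian vanishes identically. The same holds for formal power series over a field of characteristic zero.
- (Formal implicit function theorem.) Over a commutative ring, a square system of power series equations that holds at the origin, with invertible Jacobian in the unknowns there, has a unique power series solution through the origin. Ring homomorphisms carry solutions to solutions.
- (Nullstellensatz.) Homogeneous complex polynomials with no common zero besides the origin generate an ideal that contains all monomials of sufficiently high degree.

Let $\mathcal A$ be the ring of germs at $(0,0)$ of finite sums $\sum_jf_j(s)g_j(t)$ with $f_j,g_j$ analytic. It is an integral domain. Put
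$$\tau:=1+s+t.$$
The next lemma lets us set $\tau=0$ in identities, even though $\tau$ is near $1$ wherever the germs are defined.

**Substitution lemma.** There are an algebraically closed field $K\supseteq\mathbb C$ and an $\mathbb R$-algebra homomorphism $\varphi:\mathcal A\to K$ with $\varphi(\tau)=0$ that is injective on the germs of $s$ alone and on the germs of $t$ alone. It maps every non-constant germ of either kind to an element transcendental over $\mathbb R$.

*Proof.* Let $\mathcal O$ be the ring of analytic germs in one variable and $\mathcal M$ its fraction field. Then $\mathcal A\cong\mathcal O\otimes_{\mathbb R}\mathcal O$, because $\sum_jf_j(s)g_j(t)=0$ with linearly independent $g_j$ forces every $f_j=0$.

View two copies of $\mathcal M$ as extensions of the rational function field $\mathbb R(T)$, via $T\mapsto s$ and $T\mapsto-1-t$. Their tensor product over $\mathbb R(T)$ is a nonzero ring. Let $K$ be an algebraic closure of its quotient by a maximal ideal. The induced map $\varphi$ kills $\tau$, and it is injective on each factor because $\mathcal M$ is a field. Finally, a germ that satisfies a nonzero real polynomial equation is constant. ∎

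### B Proof of the balance lemma

Let $U_i(\boldsymbol\theta)$ be agent $i$'s truthful payoff. Suppose that truth-telling is dominant, and let $\boldsymbol\theta'$ differ from $\boldsymbol\theta$ only in coordinate $i$. Then $U_i(\boldsymbol\theta')-U_i(\boldsymbol\theta)$ lies between the values of $v(x,\theta_i')-v(x,\theta_i)$ at $x=x^*(\boldsymbol\theta)$ and $x=x^*(\boldsymbol\theta')$. Continuity of $x^*$ gives the envelope formula
$$\partial_{\xi_i}U_i(\boldsymbol\theta)=(\partial_{\xi_i}v)(x^*(\boldsymbol\theta),\theta_i).$$
The surplus has the same derivative, so $U_i=W-h_i(\boldsymbol\theta_{-i})$ for some $h_i$. Conversely, payoffs of this form are those of a Groves mechanism, in which truth-telling is dominant.

Transfers sum to zero iff $\sum_iU_i=W$, that is, iff $(n-1)W=\sum_ih_i$. So balance holds iff $W$ is a sum of functions that each omit one agent's type.

Such a sum has vanishing mixed $n$th differences, which gives (1). Conversely, integrating (1) along paths from a fixed $\theta^\circ$ to each $\theta_i$ yields $\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}W(\theta^\circ_I,\boldsymbol\theta_{-I})=0$. This expresses $W$ as a sum of the required kind. ∎

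When $d=\ell=1$, the criterion can be written out. Put
$$p:=v_x,\qquad q:=v_{x\theta},\qquad P:=\sum_ip(x,\theta_i),\qquad Q:=\prod_iq(x,\theta_i),$$
write $q_i:=q(\cdot,\theta_i)$, and let primes denote derivatives in $x$. Then
$$\partial_1\cdots\partial_nW=(-1)^{n-1}\Big(\frac1{P'}\,\partial_x\Big)^{n-2}\frac Q{P'}\qquad\text{at }x=x^*(\boldsymbol\theta).\tag{2}$$
To see this, let $x(c,\boldsymbol\theta)$ solve $P=c$ locally, so that $\partial_jx=-q_j\,\partial_cx$. At $c=0$ we have $\partial_1\partial_2W=-q_1q_2\,\partial_cx$. For any function $f$ of $x$ that does not otherwise involve $\theta_j$ or $c$, we have $\partial_j(f\,\partial_cx)=-\partial_c(fq_j\,\partial_cx)$. Induction gives (2).

### C Flat pairs and test families

Appendices C–G prove the rigidity lemma by contradiction. Assume its hypotheses, and suppose that its conclusion fails.

I will use the following *spanning property*. If a linear combination of derivatives at a point annihilates $\partial_\xi v(\cdot,\theta)$ for all $\xi$ and all $\theta$ in a nonempty open set, then it annihilates $\mathcal D$. Indeed, its value on $v(\cdot,\theta)$ is constant in $\theta$ by analyticity.

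Let $\mathcal L:=nv(\cdot,\theta)+\mathcal D$. This affine space does not depend on $\theta$, and it contains every total valuation. Call $(x,V)$ a *flat pair* iff $x$ is a peak, $V\in\mathcal L$, $\nabla V(x)=0$, and $\nabla^2V(x)$ is negative semi-definite and singular.

Flat pairs exist. If $w$ violates the lemma at the peak $x$ of $\theta$, then $(x,nv(\cdot,\theta)+\lambda w)$ is flat for a suitable real $\lambda$. Let $k\ge1$ be the least nullity of $\nabla^2V(x)$ among flat pairs, and call the pairs that attain it *minimal*.

Fix any minimal pair $(x_0,V_0)$, a type $\theta^\circ$ with peak $x_0$, and a nonzero vector $e\in E:=\ker\nabla^2V_0(x_0)$. Write
$$Jw:=(\nabla w(x_0),\nabla^2w(x_0)),\qquad\dim J\mathcal D=d+r.$$
The function $nv(\cdot,\theta^\circ)-V_0\in\mathcal D$ has zero gradient at $x_0$, and its Hessian is negative definite on $E$. So $1\le r\le d(d+1)/2$.

Split the agents into a group $B$ of size $d(d+1)/2+1$ and a group $A$ containing the rest. Both have at least $r+1$ members. Unless $(d,n)=(1,4)$, group $A$ has at least $r+2$.

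**Definition 3.** A *test family* is an analytic family of profiles $\boldsymbol\theta(s,t)$, defined near $(0,0)$, in which types in $A$ depend only on $s$, types in $B$ depend only on $t$, the efficient outcome is always $x_0$, and the total valuations $V_{s,t}$ satisfy
$$JV_{s,t}=J(V_0+\tau w_0),\qquad\text{where }w_0:=V_{0,0}-V_0.\tag{3}$$

In any test family, $\nabla w_0(x_0)=0$ and $\nabla^2w_0(x_0)$ is negative definite on $E$.

Given $\psi\in\mathbb R^d$, let $\xi(\theta)$ be the direction for which $w_\theta:=\partial_{\xi(\theta)}v(\cdot,\theta)$ has gradient $\psi$ at $x_0$. Put
$$f(\theta):=\nabla^2w_\theta(x_0)[e,e].$$
We can choose $\psi$ so that $\psi\cdot e=1$ and $f$ is non-constant. To see this, use $p=\nabla v(x_0,\theta)$ as coordinates near $\theta^\circ$. Then $f$ is the derivative in direction $\psi$ of $p\mapsto\nabla^2v(x_0,\theta)[e,e]$. If that map were affine, the spanning property would make $\nabla^2w(x_0)[e,e]$ a linear function of $\nabla w(x_0)$ on $\mathcal D$, which $nv(\cdot,\theta^\circ)-V_0$ contradicts. So $f$ is non-constant for all $\psi$ outside a proper subspace. Fix such a $\psi$ with $\psi\cdot e=1$.

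**Lemma 1.** There is a test family along which $f(\theta_i)$ is non-constant for every agent $i$.

*Proof.* For a group $G\in\{A,B\}$, the map $J_G(\boldsymbol\theta_G):=\sum_{i\in G}Jv(\cdot,\theta_i)$ takes values in a translate of $J\mathcal D$. One agent contributes rank $d$ to its derivative. By the spanning property, each further agent's type can be chosen to raise the rank until it reaches $d+r$. So $J_G$ is a submersion on a dense open set.

Let $\mathcal F$ be the manifold of profiles near $(\theta^\circ,\dots,\theta^\circ)$ with efficient outcome $x_0$. Its equation $\sum_i\nabla v(x_0,\theta_i)=0$ can be solved for any one type, so its projections to $\boldsymbol\theta_A$ and $\boldsymbol\theta_B$ are open maps. Hence $J_A$ and $J_B$ are both submersions on a dense open subset $\mathcal F'\subseteq\mathcal F$.

Take a base profile in $\mathcal F'$; this determines $w_0$. Given velocities $\dot{\boldsymbol\theta}_G$ with $DJ_G\,\dot{\boldsymbol\theta}_G=Jw_0$, the implicit function theorem supplies analytic curves with these initial velocities along which $J_G$ moves at constant velocity $Jw_0$. The two curves form a test family. It remains to arrange that $Df(\theta_i)\dot\theta_i\ne0$ for all $i$.

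Restrict to the dense open set of base profiles at which every $Df(\theta_i)\neq0$. Consider the vector space of velocities of $G$ that leave $\sum_{i\in G}\nabla v(x_0,\theta_i)$ unchanged. None of the functionals $Df(\theta_i)\dot\theta_i$ vanishes identically on it, since another member of $G$ can offset any move by $i$. And $DJ_G$ maps it onto
$$M:=\{Jw:w\in\mathcal D,\ \nabla w(x_0)=0\}.$$
So a dense open set of targets in $M$ is attained by velocities at which all these functionals are nonzero.

Moving the other group's base types within $\mathcal F'$ sweeps $Jw_0$ over an open subset of $M$. The base profiles at which $G$ has a suitable velocity are therefore dense. They also form an open set, because $J_G$ is a submersion. Intersect these two sets of base profiles. ∎

### D The degenerate limit

Given a test family, write $\theta_i$ for $\theta_i(s,t)$, and define
$$F(x,\varepsilon):=\sum_i\big[v(x,\theta_i+\varepsilon_i\xi(\theta_i))-v(x_0,\theta_i+\varepsilon_i\xi(\theta_i))\big].$$
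In any fixed analytic coordinates $x=(x',x'')$ centred at $x_0$, its Taylor coefficients lie in $\mathcal A$. By (1), the operator $\partial_{\varepsilon_1}\cdots\partial_{\varepsilon_n}$ annihilates $\max_xF$. The block $x''$ may be empty in what follows.

**Lemma 2.** Suppose that for some non-negative integers $a,b,c$,
$$F(\tau^aY,\tau^bZ,\tau^b\zeta)=\tau^c\,[F_0(Y,\zeta)+\tau F_1(Y,Z,\zeta)],$$
where $F_0,F_1$ are power series over $\mathcal A$. Suppose that $\varphi$ maps $\partial_Y^2F_0(0)$ and $\partial_Z^2F_1(0)$ to invertible matrices. Then $\partial_{\zeta_1}\cdots\partial_{\zeta_n}$ annihilates the formal critical value of $\varphi F_0$ with respect to $Y$.

*Proof.* The first-order conditions are
$$\partial_YF_0+\tau\,\partial_YF_1=0,\qquad\partial_ZF_1=0.$$
They hold at the origin. Let $\delta\in\mathcal A$ be their Jacobian determinant there. After applying $\varphi$, the Jacobian is block triangular with invertible diagonal blocks. So $\varphi(\delta)\ne0$, and $\varphi$ extends to $\mathcal A[1/\delta]$.

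Solve the conditions formally over $\mathcal A[1/\delta]$, and substitute the solution into $F_0+\tau F_1$. At real $(s,t)$ with $\delta\ne0$, the result is the Taylor series of $\tau^{-c}\max_xF(x,\tau^b\zeta)$. Its coefficients on monomials divisible by $\zeta_1\cdots\zeta_n$ therefore vanish in $\mathcal A[1/\delta]$. Applying $\varphi$ turns this series into the formal critical value of $\varphi F_0$. ∎

### E The cubic term

**Lemma 3.** If $k=1$, then $\nabla^3V_0(x_0)[e,e,e]=0$.

*Proof.* Write $\kappa(w):=\nabla^3w(x_0)[e,e,e]$. Take any test family, and linear coordinates in which $x'$ is the coefficient of $e$. By (3), the coefficients of $x'^2$ and $x'x''$ in $F$ are multiples of $\tau$. So the hypotheses of Lemma 2 hold with $(a,b,c)=(1,2,3)$ and
$$F_0=Y\sum_i\zeta_i-\tfrac12\rho Y^2+\tfrac16\kappa(V_{s,t})Y^3,\qquad\rho:=-\nabla^2w_0(x_0)[e,e]>0.$$
Here $\varphi\,\partial_Z^2F_1(0)$ is the invertible $x''$-block of $\nabla^2V_0(x_0)$.

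Let $\hat\kappa:=\varphi(\kappa(V_{s,t}))$. The critical value of $\varphi F_0$ has the form $h(\sum_i\zeta_i)$. If $\hat\kappa\ne0$, then
$$h'(z)=\big(\rho-\sqrt{\rho^2-2\hat\kappa z}\,\big)/\hat\kappa,$$
all of whose Taylor coefficients of positive order are nonzero. This contradicts Lemma 2. Hence
$$\varphi(\kappa(V_{s,t}))=0\quad\text{for every test family.}\tag{4}$$

I claim that on $\mathcal D$, $\kappa$ is a linear function of $J$. Otherwise $(J,\kappa)\mathcal D$ has dimension $d+r+1$. When $(d,n)=(1,4)$, this is ruled out by Lemma 5, which is proved independently in appendix H. In all other cases $|A|\ge r+2$. As in Lemma 1, we can then choose a base profile in $\mathcal F'$ at which $\sum_{i\in A}(J,\kappa)v(\cdot,\theta_i)$ is a submersion. This gives two test families, with the same curve for $B$, whose values of $\kappa(V_{s,t})$ differ by exactly $s$. Then (4) gives $\varphi(s)=0$, contradicting the substitution lemma.

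The claim and (3) give $\kappa(V_{s,t})=\kappa(V_0)+\tau\kappa(w_0)$. By (4), $\kappa(V_0)=0$. ∎

Since $(x_0,V_0)$ was arbitrary, Lemma 3 holds at every minimal pair.

### F A manifold of maximisers

**Lemma 4.** There is an analytic submanifold $C$ through $x_0$, with tangent space $E$ there, such that the following hold near $x_0$.

- (a) $\nabla V_0=0$ on $C$.
- (b) If $u\in\mathcal D$ and $Ju=0$, then $\nabla u=0$ on $C$.
- (c) If $w\in\mathcal D$, $\nabla w(x_0)=0$ and $\nabla^2w(x_0)[e,e]=0$, then $w$ is constant on $C$.

*Proof.* Choose a subspace $\mathcal D'\subseteq\mathcal D$ that $J$ maps isomorphically onto $J\mathcal D$. Near $(x_0,V_0)$, the set
$$\mathcal Z:=\{(x,V)\in X\times(V_0+\mathcal D'):\nabla V(x)=0\}$$
is an analytic manifold, by the rank condition. Choose $\eta_x\in\mathcal D'$, analytic in $x$, with $\nabla\eta_x(x)=0$ and with $\nabla^2\eta_{x_0}(x_0)$ negative definite on $E$. The lines $\lambda\mapsto(x,V+\lambda\eta_x)$ foliate $\mathcal Z$.

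*Step 1: the minimal pairs form a hypersurface.* Split $\mathbb R^d$ into $E$ and a complement. Near the base point, $\nabla^2V(x)$ is negative definite on the complement. Let $S(x,V)$ be the resulting $k\times k$ Schur complement. It has the same nullity as $\nabla^2V(x)$, and is negative semi-definite exactly when $\nabla^2V(x)$ is.

The matrix $S$ vanishes at the base point, and its derivative along the lines is negative definite nearby. So its largest eigenvalue crosses zero exactly once on each nearby line. The crossing is a flat pair, since the peaks form an open set. Minimality of $k$ forces $S=0$ there. Thus
$$\Sigma:=\{S=0\}=\{\operatorname{tr}S=0\}$$
is locally an analytic hypersurface of $\mathcal Z$. It is transverse to the lines and consists of minimal pairs.

*Step 2: kernel directions are tangent to $\Sigma$.* Fix $(x,V)\in\Sigma$, and let $E':=\ker\nabla^2V(x)$. Along a tangent vector $(\dot x,\dot V)$ of $\mathcal Z$, the derivative of the Hessian, restricted to $E'$, is
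$$\big(\nabla^3V(x)[\dot x,\cdot,\cdot]+\nabla^2\dot V(x)\big)\big|_{E'}.$$
It vanishes on $T\Sigma$, because the rank is constant on $\Sigma$. At $(0,\eta_x)$ it is a negative definite form $g$. So it equals $\alpha(\dot x,\dot V)\,g$ for a linear functional $\alpha$ with kernel $T\Sigma$.

For $e_1\in E'$, the vector $(e_1,0)$ is tangent to $\mathcal Z$. If $k=1$, then $\alpha(e_1,0)=0$ by Lemma 3. If $k\ge2$, choose a nonzero $e_2\in E'$ with $g(e_1,e_2)=0$. Symmetry of third derivatives gives
$$\alpha(e_1,0)\,g(e_2,e_2)=\alpha(e_2,0)\,g(e_1,e_2)=0.$$
In either case, $E'\times\{0\}\subseteq T\Sigma$.

*Step 3: conclusions.* Choose $k$ analytic vector fields on $\Sigma$ that span these kernel directions, and compose their flows. This gives an analytic map $\chi(\sigma;x,V)$, for small $\sigma\in\mathbb R^k$, with $\chi(0;x,V)=x$ and $(\chi(\sigma;x,V),V)\in\Sigma$. Let $C$ be the image of $\chi(\cdot;x_0,V_0)$. Then (a) holds.

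Choose coordinates with $C=\{x''=0\}$, and subtract from each function its value at $x_0$. By (a), $V_0=O(|x''|^2)$. Its Hessian in $x''$ is negative definite, so $V_0$ has a local maximum at $x_0$. The same reasoning applies to every minimal pair, and in particular to $(x_0,V_0\pm u)$ when $Ju=0$. Thus $|u|\le-V_0=O(|x''|^2)$, which proves (b).

For (c), we may assume by (b) that $w\in\mathcal D'$. Its hypotheses give $\alpha(0,w)=0$, so $(0,w)$ is tangent to $\Sigma$ at the base point. On $\Sigma$ we have $V(\chi(\sigma;x,V))=V(x)$, since $V$ is critical along $\chi(\cdot;x,V)$. Differentiate this identity in direction $(0,w)$ and use (a). The result is $w(\chi(\sigma;x_0,V_0))=w(x_0)$. ∎

### G Proof of the rigidity lemma

Take the test family of Lemma 1 and coordinates with $C=\{x''=0\}$. Again subtract from each function its value at $x_0$. Put
$$m_i:=\frac{f(\theta_i)-f(\theta^\circ)}{\nabla^2w_0(x_0)[e,e]}.$$
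Each $m_i$ is a non-constant germ of $s$ alone or of $t$ alone. So each $\mu_i:=\varphi(m_i)$ is transcendental over $\mathbb R$.

By Lemma 4(c), $w_{\theta_i}=w_{\theta^\circ}+m_iw_0$ on $C$. By (3) and Lemma 4(a)–(b), $V_{s,t}-\tau w_0=O(|x''|^2)$. Since
$$F=(V_{s,t}-\tau w_0)+\tau w_0+\sum_i\varepsilon_iw_{\theta_i}+O(|\varepsilon|^2),$$
we obtain the expansion required by Lemma 2, with $(a,b,c)=(0,1,1)$ and
$$F_0=\Big(\sum_i\zeta_i\Big)w_{\theta^\circ}|_C+\Big(1+\sum_im_i\zeta_i\Big)w_0|_C.$$
After applying $\varphi$, the two Hessians in that lemma are $\nabla^2w_0(x_0)|_E$ and the $x''$-block of $\nabla^2V_0(x_0)$. Both are invertible.

Let $h(z)=\sum_{j\ge2}h_jz^j$ be the critical value of $zw_{\theta^\circ}+w_0$ on $C$ near $x_0$. Its coefficients are real, and $h_2>0$ because $\psi\cdot e\ne0$. The critical value of $\varphi F_0$ is $G(\sum_i\zeta_i,\sum_i\mu_i\zeta_i)$, where
$$G(z_1,z_2):=(1+z_2)\,h\Big(\frac{z_1}{1+z_2}\Big)=\sum_{j\ge2}h_jz_1^j(1+z_2)^{1-j}.$$
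The term $h_2z_1^2/(1+z_2)$ shows that $G$ is not a polynomial. By Lemma 2, the series
$$\Pi G,\qquad\text{where }\Pi:=\prod_{i=1}^n(\partial_{z_1}+\mu_i\partial_{z_2}),$$
vanishes upon substituting $(z_1,z_2)=(\sum_i\zeta_i,\sum_i\mu_i\zeta_i)$.

Suppose that all the $\mu_i$ equal some $\mu$. Then the constant term of $\Pi G$ is a real polynomial in $\mu$ of degree $n-2$, with leading coefficient $\pm n!\,h_2$. It cannot vanish, since $\mu$ is transcendental.

So the $\mu_i$ are not all equal. The substitution is then injective, and $\Pi G=0$. Write $\Pi=\sum_j\lambda_j\Pi_j$, where the $\lambda_j\in K$ are linearly independent over $\mathbb R$ and the $\Pi_j$ are homogeneous operators with real constant coefficients. Since $G$ is real, $\Pi_jG=0$ for every $j$.

The symbols of the $\Pi_j$ have no common zero in $\mathbb C^2\setminus\{0\}$. Such a point would be a zero of one of the linear factors of $\Pi$, which would put some $\mu_i$ in $\mathbb C$. By the Nullstellensatz, all derivatives of $G$ of sufficiently high order vanish. So $G$ is a polynomial, a contradiction. ∎

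### H Four agents

It remains to prove the lemma invoked in appendix E. I use the notation of (2).

**Lemma 5.** Let $d=\ell=1$ and $n=4$. If the domain is balanced, then $\mathcal Q:=\operatorname{span}\{q(\cdot,\theta):\theta\in\Theta\}$ has dimension at most two. Hence so does $\mathcal D$ modulo constants.

*Proof.* Suppose that $\dim\mathcal Q\ge3$. Then $m:=q'/q$ is not independent of $\theta$. Write $m_i:=m(\cdot,\theta_i)$ and $\omega:=q_1q_2'-q_1'q_2$. Define analytic functions on $X\times\Theta^2$ by taking Wronskians in $x$:
$$\begin{aligned}
\Delta_1&:=\operatorname{Wr}(q_1,\ q_2,\ \partial_\theta q_1,\ \partial_\theta q_2),\\
\Delta_2&:=\operatorname{Wr}(q_1^4,\ q_1^3q_2,\ q_1^2q_2^2,\ q_1q_2^3,\ q_2^4,\ \omega q_1,\ \omega q_2),\\
\Delta_3&:=\operatorname{Wr}(q_1^2q_2^2,\ \omega q_1,\ \omega q_2).
\end{aligned}$$

One calculation will be used twice. Suppose that $q_1,q_2$ solve $g''=\alpha g'+\beta g$ and that $\omega$ is invertible. Since $\omega'=\alpha\omega$, a quotient $Q/\omega$ solves the same equation iff
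$$Q''-3\alpha Q'+(2\alpha^2-\alpha'-\beta)Q=0.\tag{5}$$

*Step 1: $\Delta_2\equiv0$ and $\Delta_1\Delta_3\equiv0$.* Take a profile with $m_1\ne m_2$ and $m_3\ne m_4$ at its efficient outcome $x_0$. The maps $\boldsymbol\theta\mapsto(x^*,\theta_1,\theta_2)$ and $\boldsymbol\theta\mapsto(x^*,\theta_3,\theta_4)$ are submersions. So such profiles exist, and the resulting triples $(x_0,\theta_1,\theta_2)$ fill an open set. It suffices to prove the identities at these triples.

For each of the pairs $\{1,2\}$ and $\{3,4\}$, the sums of $p$ and $p'$ at $x_0$ are local coordinates on the two types. We can therefore move $\theta_1,\theta_2$ with $s$ and $\theta_3,\theta_4$ with $t$ so that $P(x_0)=0$ and $P'(x_0)$ is a constant multiple of $\tau$.

Expand everything in $x-x_0$ and in increments $\varepsilon_i$ of the types, with coefficients in $\mathcal A$. By (1) and (2),
$$N:=(Q''P'-3Q'P''-QP''')P'+3Q(P'')^2$$
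vanishes where $P=0$. The coefficient of $\varepsilon_1$ in $P$ is a unit of $\mathcal A$, so the formal implicit function theorem shows that $P$ divides $N$.

Apply $\varphi$, keeping the same letters. Now $P$ and $P'$ both vanish at the origin, and their Jacobian in $(\varepsilon_3,\varepsilon_4)$ is invertible. So the ideals $(P)$ and $(P,P')$ of $K[[x-x_0,\varepsilon]]$ are prime. As $Q$ is a unit, the formula for $N$ yields
$$P''=\alpha P'+\beta P\tag{6}$$
for some series $\alpha,\beta$. Modulo $P$, the series $N$ is then $(P')^2$ times the left side of (5). Hence (5) holds modulo $P$.

Solve $P=P'=0$ at $x=x_0$ for $\varepsilon_3,\varepsilon_4$ in terms of $\varepsilon_1,\varepsilon_2$. On this formal surface, (6) forces $P=0$ identically in $x$. Differentiating (6) in $\varepsilon_i$ and then restricting to the surface shows that every $q_i$ solves $g''=\alpha g'+\beta g$. By (5), so does $Q/\omega$. Thus on the surface,
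$$q_3,\ q_4,\ Q/\omega\ \in\ \operatorname{span}(q_1,q_2),$$
with coefficients in $K[[\varepsilon_1,\varepsilon_2]]$.

At $\varepsilon=0$, the series $Q$ is therefore both a nonzero quartic form in $q_1,q_2$ and $\omega$ times a linear form in them. This gives $\Delta_2=0$.

If each of $q_3,q_4$ is proportional to $q_1$ or $q_2$ at $\varepsilon=0$, then their independence makes $Q$ proportional to $q_1^2q_2^2$. This gives $\Delta_3=0$. Otherwise, say, $q_3=\lambda_1q_1+\lambda_2q_2$ with $\lambda_1\lambda_2\ne0$ at $\varepsilon=0$. Differentiate along a nonzero tangent vector of the surface with $\dot\varepsilon_3=0$ to get
$$\lambda_1\dot\varepsilon_1\,\partial_\theta q_1+\lambda_2\dot\varepsilon_2\,\partial_\theta q_2\in\operatorname{span}(q_1,q_2).$$
This gives $\Delta_1=0$.

The constant terms of these formal Wronskians are the images under $\varphi$ of the germs $\Delta_j(x_0,\theta_1(s),\theta_2(s))$. Since $\varphi$ is injective on germs of $s$, the real identities follow.

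*Step 2: $\Delta_3\not\equiv0$.* Suppose otherwise. Then $Q:=q_1^2q_2^2$ satisfies (5) wherever $\omega\ne0$, with $\alpha,\beta$ defined by $q_i''=\alpha q_i'+\beta q_i$ for $i=1,2$.

Near a point where $m_\theta\ne0$, write $m'=R(x,m)$, so that $m''=\tilde R:=R_x+RR_m$. Let $R_i:=R(x,m_i)$ and $\sigma:=m_1+m_2$, and use brackets for divided differences, as in $[R]:=(R_1-R_2)/(m_1-m_2)$. From $q_i''/q_i=R_i+m_i^2$ we obtain
$$\alpha=[R]+\sigma,\qquad\beta=\tfrac12(R_1+R_2)-m_1m_2-\tfrac12\sigma[R],\qquad\alpha'=[\tilde R]-[R]^2+R_1+R_2.$$
As $Q'/Q=2\sigma$, equation (5) becomes
$$[\tilde R]=3[R]^2-\tfrac32\sigma[R]+\tfrac12(R_1+R_2)+m_1m_2.$$
Put $m_1=m+h$ and $m_2=m-h$. The coefficients of $h^0$ and $h^2$ give
$$\begin{aligned}
\tilde R_m&=3R_m^2-3mR_m+R+m^2,\\
\tfrac16\tilde R_{mmm}&=R_mR_{mmm}-\tfrac12mR_{mmm}+\tfrac12R_{mm}-1.
\end{aligned}$$
Differentiating the first equation twice in $m$ and comparing with the second yields
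$$3R_{mm}^2-4R_{mm}+4=0,$$
which has no real solution.

*Step 3: conclusion.* By steps 1 and 2, $\Delta_1\equiv0$. With $\theta_2=\theta_1+h$, the coefficient of $h^4$ in $\Delta_1$ is $\pm\frac1{12}\operatorname{Wr}(q,q_\theta,q_{\theta\theta},q_{\theta\theta\theta})$. So these four functions of $x$ are dependent for every $\theta$. For any outcomes $x_1,\dots,x_4$, the functions $q(x_j,\cdot)$ then have zero Wronskian in $\theta$, and so are dependent. Thus $\dim\mathcal Q=3$.

The dependence of the seven functions in $\Delta_2$ is a polynomial condition on a pair of elements of $\mathcal Q$, and it depends only on the plane they span. It holds on the planes $\operatorname{span}(q_1,q_2)$. These include an open set of planes, because they are the chords of a projective plane curve that is not contained in a line. So it holds for every pair in $\mathcal Q$.

Now take a point at which the Wronskian of a basis of $\mathcal Q$ is nonzero, and a pair of elements with vanishing orders $0$ and $2$ there. The seven functions have vanishing orders $0,2,4,6,8,1,3$. These are distinct, so the functions are independent, a contradiction. ∎

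## Appendix to the examples and applications (§3.2 and §4)

### I Calculations

I use one observation repeatedly. If a nowhere-zero smooth function $g$ on $\mathbb R$ satisfies $g(x-\theta)=g_1(x)g_2(\theta)$, then $(\log|g|)''=0$, so $g(u)=Ce^{\lambda u}$.

*Example 2.* The loss $L$ has $L''>0$ and $L'(0)=0$, so the basic assumptions hold. In an affine domain with $d=1$, the function $v_{x\theta}=L''(x-\theta)$ would factor as above. But $L''$ is even and non-constant, so the domain is not affine.

Differentiating $\tan(p/2)=-\sqrt3\tanh(x-\theta)$ gives $p'=\Phi(p)$, where $\Phi(p):=-\frac2{\sqrt3}(1+2\cos p)$. Hence $q'/q=\Phi_p(p)$. By (2), balance for three agents means that $Q'P'=QP''$ when $p_1+p_2+p_3=0$. This is the condition $\sum_{i\ne j}\Phi_p(p_i)\Phi(p_j)=0$. The sum is a constant multiple of
$$\sum_i\sin p_i+\sum_{i<j}\sin(p_i+p_j),$$
which vanishes when $p_1+p_2+p_3=0$. ∎

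*Proof of Proposition 1.* A quadratic loss gives an affine domain with a quadratic potential, which is balanced. Conversely, a balanced domain is affine by the classification theorem, so $L''(u)=Ce^{\lambda u}$. If $\lambda\ne0$, then up to additively separable terms,
$$W=-\frac{nC}{\lambda^2}\log\sum_ie^{-\lambda\theta_i},$$
which violates (1). ∎

*Proof of Corollary 2.* Demand is $D(\log\pi-\log\theta)$, where $D(u):=(g')^{-1}(e^u)$. If the dual domain is affine, then $D'(\log\pi-\log\theta)$ factors, so $D'$ is exponential. Since $D$ is a decreasing bijection from $\mathbb R$ onto $(0,\infty)$, it follows that $g'(a)=Ca^{-\rho}$ for some $\rho>0$.

For such $g$, efficient consumption is proportional to $\theta_i^{1/\rho}$. Up to a nonzero factor and additively separable terms, maximal total utility is
$$\Big(\sum_i\theta_i^{1/\rho}\Big)^{\rho}\quad\text{if }\rho\ne1,\qquad\Big(\sum_i\theta_i\Big)\log\sum_i\theta_i\quad\text{if }\rho=1.$$
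This satisfies (1) exactly when $\rho\in\{2,\dots,n-1\}$. ∎
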